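# Ordered Rothe Tableaux and Grothendieck Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Guo proved that set-valued Rothe tableaux generate the double Grothendieck polynomial of $w$ exactly when $w$ avoids 1432. We replace their row condition by a rule that depends on an ordering of the columns of the Rothe diagram. We determine all pairs of a permutation and an ordering for which the resulting tableaux generate the single Grothendieck polynomial, and we give local conditions on the weights under which they generate the double one. The double formula covers the 1432-avoiding permutations, the 2143-avoiding permutations, and exponentially more permutations than these two families together. We also show that the Fan–Guo weights cannot work beyond 1432-avoidance for any set of fillings, and that the Schubert polynomial of 31542 has no semistandard formula of any shape.

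## 1. Introduction

The double Grothendieck polynomial $\mathfrak G_w(\mathbf x,\mathbf y)$ of a permutation $w\in S_n$, defined by Lascoux and Schützenberger [16], represents a Schubert class in equivariant $K$-theory. Putting $\mathbf y=0$ gives $\mathfrak G_w(\mathbf x)$, whose lowest degree part is the Schubert polynomial $\mathfrak S_w(\mathbf x)$.

Call a tableau formula *semistandard* if its tableaux are defined by flags and by inequalities between pairs of squares. For 2143-avoiding permutations, Wachs [21] gave such a formula for $\mathfrak S_w(\mathbf x)$. Knutson, Miller and Yong [13] extended it to $\mathfrak G_w(\mathbf x,\mathbf y)$ using the set-valued tableaux of Buch [4]. Matsumura [18] treated 321-avoiding permutations. Fan and Guo [5] extended his formula to 1432-avoiding permutations, and showed that their formula fails for all others.

There are also models valid for every permutation, such as balanced labelings [7], their set-valued version for $\mathfrak G_w(\mathbf x)$ due to Yoo and Yun [23], and inversions tableaux [1]. These impose conditions on hooks or on triples of squares. Theorem 1.4 below shows that no semistandard formula has that generality.

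In this paper, we place the formulas of [5] and [13] in one family, indexed by the orderings of the columns of the Rothe diagram, and we determine which members of the family generate $\mathfrak G_w(\mathbf x)$.

We first fix notation. Write $[i]=\{1,\dots,i\}$ and $x\oplus y=x+y-xy$. Place a dot in each square $(i,w_i)$, in matrix coordinates. The Rothe diagram and its columns are
$$D(w)=\{(i,j): w_i>j,\ w^{-1}(j)>i\},\qquad C_j=\{i:(i,j)\in D(w)\}.$$
A square $B=(i,j)\in D(w)$ has *row* $\rho(B)=i$ and *depth* $k(B)=|C_j\cap[i]|$. The number $z(B)=\rho(B)-k(B)$ counts the dots northwest of $B$. We call $B$ *dominant* if $z(B)=0$.

Let $\prec$ be a total order on the columns. The words *earlier* and *later* refer to $\prec$. For $j\prec j'$ put $d(j,j')=|C_{j'}\setminus C_j|$. If $B$ lies in column $j$ and $B'$ in column $j'$, write
$$B\to B'\quad\text{when}\quad k(B')=k(B)+d(j,j').$$
Thus the top $|C_j\cap C_{j'}|$ squares of column $j$ point to the bottom $|C_j\cap C_{j'}|$ squares of column $j'$.

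Let $\mathrm{SVRT}(w,\prec)$ be the set of fillings $T$ of $D(w)$ by nonempty sets of positive integers such that:

- $\max T(B)<\min T(B')$ if $B$ is above $B'$ in the same column;
- $\max T(B)\le\rho(B)$ for every $B$;
- $\max T(B)\le\min T(B')$ if $B\to B'$.

Let $\mathrm{SRT}(w,\prec)$ consist of the fillings with one entry in each square. Write $|T|$ for the number of entries of $T$, and $\mathbf x^T$ for the product of $x_t$ over all entries $t$.

The entries of $B$ lie between $k(B)$ and $\rho(B)$. Squares $B\to B'$ are *tied at $t$* if both of their ranges contain $t$ and $t+1$. They are *tied* if this holds for some $t$. A *root* of column $j$ is a pair $(a,b)$ with $a<b$, $a\notin C_j$ and $b\in C_j$. Two columns *meet* if they have a common root. We call $\prec$ *admissible* for $w$ if the following hold.

**(A1)** If $j\prec j'$ have a common root $(a,b)$, then $C_j\setminus C_{j'}$ has no element less than $a$, and $C_{j'}\setminus C_j$ has no element greater than $b$.

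**(A2)** Two distinct squares that are tied at $t$ to the same square are tied at $t$ to each other.

Under (A2), the squares with $k(B)\le t<\rho(B)$ split into classes $B_1\to\cdots\to B_m$ of squares mutually tied at $t$. We call these the *$t$-chains*.

A *labeling* $\phi$ assigns a sequence $\phi_j(0),\phi_j(1),\dots$ to each column $j$. For $B=(i,j)$ and $k(B)\le t\le i$, put $\phi(B,t)=j$ if $B$ is dominant, and $\phi(B,t)=\phi_j(t-k(B))$ otherwise. Let
$$\mu(B)=\min(w_1,\dots,w_i),\qquad \nu(B)=\min\{w_a: a\le i,\ w_a>j\}.$$
For an admissible order, we call $\phi$ *coherent* if the following hold.

**(L1)** If $B\to B'$ are consecutive in a $t$-chain, then $\phi(B,t+1)=\phi(B',t)$.

**(L2)** The labels of each square are distinct. If $B\to B'$ are tied and $t\le t'$, then $\phi(B,t)\ne\phi(B',t')$.

**(L3)** If $B$ is not dominant, then $\mu(B)\le\phi(B,t)<\nu(B)$.

**Theorem 1.1.** *For every $w\in S_n$ and every order $\prec$, the following are equivalent.*

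1. *The order $\prec$ is admissible for $w$.*
2. $\mathfrak S_w(\mathbf x)=\sum_{T\in\mathrm{SRT}(w,\prec)}\mathbf x^T$.
3. $\mathfrak G_w(\mathbf x)=\sum_{T\in\mathrm{SVRT}(w,\prec)}(-1)^{|T|-\ell(w)}\mathbf x^T$.

*When these hold, every coherent labeling $\phi$ satisfies*
$$\mathfrak G_w(\mathbf x,\mathbf y)=\sum_{T\in\mathrm{SVRT}(w,\prec)}(-1)^{|T|-\ell(w)}\prod_{B\in D(w)}\ \prod_{t\in T(B)}\bigl(x_t\oplus y_{\phi(B,t)}\bigr).\tag{1.1}$$

Conversely, (1.1) with any labels implies (3), by setting $\mathbf y=0$.

Coherent labelings can be written down under a further hypothesis. Going through the columns in order, call a column *reflected* if it meets an earlier column that has a smaller index or is itself reflected. An admissible order is *tame* if every reflected column $j$ satisfies the following.

**(T1)** Each earlier column $j'$ that meets $j$ has $C_{j'}\supseteq C_j$, and the inclusion is proper if $j'<j$.

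**(T2)** All nondominant squares of column $j$ have the same value $v$ of $\mu$.

For a reflected column $j$, let $c$ be the number of earlier columns that meet it, and let $j_0$ be the earliest of them. Define
$$\phi_j(h)=\begin{cases}j-h&\text{if $j$ is not reflected},\\ j_0-c-h&\text{if $j$ is reflected and } c+h\le j_0-v,\\ v+c+h&\text{if $j$ is reflected and } c+h>j_0-v.\end{cases}\tag{1.2}$$

**Theorem 1.2.** *For a tame order, the labeling (1.2) is coherent, so (1.1) holds. Every permutation that avoids 1432 or avoids 2143 has a tame order.*

The decreasing order $n\prec\cdots\prec1$ is admissible exactly when $w$ avoids 1432, and (1.1) is then the formula of Fan and Guo.

For a new example, take $w=143625$, which contains both patterns. Its nonempty columns are $C_2=\{2,3,4\}$, $C_3=\{2\}$ and $C_5=\{4\}$. The order $5\prec2\prec3$ is tame. The arrows are $(4,5)\to(4,2)$ and $(2,2)\to(2,3)$, so one row decreases and another increases. The labels are $\phi_5=(5,4,3,2)$, $\phi_2=(2,1)$ and $\phi_3=(1,3)$.

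Each of the two earlier families has $9^{n+o(n)}$ members in $S_n$ [2, 20, 22]. The new family is exponentially larger.

**Corollary 1.3.** *There is a constant $\gamma>9$ such that, for all large $n$, at least $\gamma^n$ permutations in $S_n$ have a tame order.*

Finally, we prove three limits on further extensions. The first strengthens the converse direction of the theorem of Fan and Guo.

**Theorem 1.4.**

1. *Let $\ell=\ell(w)$. Suppose that for some integers $c_1,\dots,c_\ell$, the double Schubert polynomial $\mathfrak S_w(\mathbf x,\mathbf y)$ is a linear combination, with constant coefficients, of products $\prod_{p=1}^{\ell}(x_{t_p}-y_{c_p-t_p})$. Then $w$ avoids 1432.*
2. *There is no set $U$ of maps from a finite set to the positive integers, closed under pointwise minimum and maximum, with $\sum_{T\in U}\mathbf x^T=\mathfrak S_{31542}(\mathbf x)$.*
3. *The permutation $1247365$ has an admissible order, but (1.1) fails for every order and every choice of indices $\phi(B,t)$.*

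Thus the double formula needs some hypothesis beyond admissibility. We prove that coherence is sufficient, but not that it is necessary. Nor do we classify semistandard formulas on arbitrary posets.

## 2. Proof of Theorem 1.1

Statement (3) implies (2) by taking lowest degree terms. It therefore suffices to prove the next two theorems.

**Theorem 2.1.** *If $\prec$ is admissible, then statement (3) holds, and (1.1) holds for every coherent labeling.*

**Theorem 2.2.** *For every $w$ and $\prec$, the polynomial $\sum_{T\in\mathrm{SRT}(w,\prec)}\mathbf x^T-\mathfrak S_w(\mathbf x)$ has nonnegative coefficients. It is nonzero if $\prec$ is not admissible.*

We begin by describing ties.

**Lemma 2.3.** *Let $j\prec j'$, and write $C=C_j$ and $C'=C_{j'}$.*

(a) *Suppose that $B\to B'$ lie in these columns. Then $\rho(B)\le\rho(B')$. If the squares are not tied, their inequality follows from the column and flag conditions. If they are tied, the columns have a common root $(a,b)$ with $a<\rho(B)\le b$.*

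(b) *Assume (A1) and $j>j'$. Then the tied pairs between the two columns are exactly the pairs of nondominant squares in a common row.*

(c) *Assume (A1), that the columns meet, and that $C\supseteq C'$. Then $C$ and $C'$ have the same least missing row. Each nondominant square of depth $k$ in column $j'$ is tied at $k$ to the square of depth $k$ in column $j$.*

*Proof.* Put $d=d(j,j')$.

(a) We have $k(B')\le|C\cap[\rho(B')]|+d$, which gives $\rho(B)\le\rho(B')$. So the squares are tied at $t$ exactly when $k(B')\le t<\rho(B)$. If they are not tied, then $\max T(B)\le\rho(B)\le k(B')\le\min T(B')$.

If they are tied, then $z(B)>d$, so some row $a<\rho(B)$ lies in neither column. Since $k(B)\le|C\cap C'|$, some row $b\ge\rho(B)$ lies in both.

(b) Every element of $C\setminus C'$ lies below the dot of column $j'$. Suppose that $(i,j)$ and $(i,j')$ are nondominant squares. A root $(a,i)$ of $j'$ is also a root of $j$, so (A1) gives $C'\setminus C\subseteq[i]$. Hence the depths differ by $d$, and the squares are tied at $i-1$.

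Conversely, suppose that $(i,j)$ is tied to a square of column $j'$. The root supplied by (a) shows that $(i,j')$ is a nondominant square. It is therefore the partner of $(i,j)$.

(c) Here $d=0$, and by (A1) the columns agree on $[a]$ for any common root $(a,b)$. Both assertions follow. ∎

Let us compare Theorem 1.1 with [5]. Take the decreasing order, and let $j>j'$. The first clause of (A1) always holds, since $C_j\setminus C_{j'}$ lies below $C_{j'}$. Suppose that the second fails at a common root $(a,b)$. Then there is a row $e\in C_{j'}$ with $e>b$ and $w_e\le j$, and $w_a,w_b,w_e,j'$ form a 1432 pattern. Conversely, such a pattern violates (A1) for the columns $w_e$ and $j'$. So (A1) is equivalent to 1432-avoidance.

In that case, Lemma 2.3(b) gives (A2). It also shows that our tableaux are the flagged fillings with weakly decreasing rows and strictly increasing columns. No column is reflected, so the order is tame. Row $i$ has $m_{ij}=j-z(B)$ squares weakly left of $B=(i,j)$, so (1.2) gives $\phi(B,t)=m_{ij}+i-t$. This is the formula of Fan and Guo.

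### 2.1. Isobaric divided difference operator

Let $s_r$ exchange $x_r$ and $x_{r+1}$, and put
$$\partial_rf=\frac{f-s_rf}{x_r-x_{r+1}},\qquad \pi_rf=\partial_r\bigl((1-x_{r+1})f\bigr).$$
The double Grothendieck polynomials are determined by $\mathfrak G_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j)$ and by $\mathfrak G_w=\pi_r\mathfrak G_{ws_r}$ whenever $w_r<w_{r+1}$. The operator $\pi_r$ is linear over the polynomials symmetric in $x_r,x_{r+1}$, and its values are symmetric in these variables. Also $\pi_r1=1$ and $\pi_r(1-x_r)=0$.

The following identity is due to Matsumura [18, Lemma 4.1].

**Lemma 2.4.** *Put $u_l=x_r\oplus y_{a_l}$ and $v_l=x_{r+1}\oplus y_{a_l}$ for $0\le l\le s$. Fill $s$ squares with a weakly increasing sequence of nonempty subsets of $\{r,r+1\}$. In square $l$, give $\{r\}$, $\{r+1\}$ and $\{r,r+1\}$ the weights $u_{l-1}$, $v_l$ and $-u_{l-1}v_l$. The total weight of these fillings is $\pi_r(u_0\cdots u_s)$.*

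*Proof.* The total weight is
$$v_1\cdots v_s+\sum_{i=1}^su_0\cdots u_{i-1}(1-v_i)v_{i+1}\cdots v_s.$$
The same expression results from $\pi_rf=s_rf+(1-x_{r+1})\partial_rf$, the Leibniz rule, and $(1-x_{r+1})\partial_ru_i=1-v_i$. ∎

Let $I_w$ be the ideal generated by the minors of size $z(B)+1$ in the northwest $i\times j$ corner of a generic matrix, for all $B=(i,j)\in D(w)$. Its quotient ring is Cohen–Macaulay, and its codimension is $\ell(w)$ [9]. Give the $(i,j)$ entry the degree $X_iY_j$, where $X_i=1-x_i$ and $Y_j=1-y_j$. The $K$-polynomial of the quotient is then $\mathfrak G_w(\mathbf x,\mathbf y)$ [11].

**Lemma 2.5.** *Suppose that $D(\tilde w)\subseteq D(w)$, and that the two diagrams have the same nondominant squares, with the same values of $z$. Then*
$$\mathfrak G_w=\mathfrak G_{\tilde w}\prod_{(i,j)\in D(w)\setminus D(\tilde w)}(x_i\oplus y_j).$$

*Proof.* The ideal $I_w$ is generated by $I_{\tilde w}$ and the matrix entries in $D(w)\setminus D(\tilde w)$. The number of these entries is the increase in codimension. They therefore form a regular sequence modulo $I_{\tilde w}$, and each multiplies the $K$-polynomial by $1-X_iY_j=x_i\oplus y_j$. ∎

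### 2.2. Proof of Theorem 2.1

We show that the tableau sum is compatible with a suitable $\pi_r$. This method goes back to Wachs [21], and was developed in [18, 19, 5]. The first ascent, which is used in [5], is not suitable here: it takes 13542 to 31542, which has no admissible order. We choose $r$ from the order $\prec$ instead.

We prove (1.1). The same argument with $\mathbf y=0$ and all labels omitted proves statement (3).

We use induction on
$$\Theta(w)=\sum_{B\in D(w)}\bigl(2^{z(B)}-1\bigr).$$
If $\Theta(w)=0$, there is only one tableau, and Lemma 2.5 applies with $\tilde w$ the identity. Assume that $\Theta(w)>0$.

**Step 1: the choice of $r$.** Among the columns that have a nondominant square and meet no later column, let $q$ have the smallest index. Such columns exist, since the latest column with a nondominant square is one. Let $B^*=(r+1,q)$ be the highest nondominant square of column $q$. Then $C_q\cap[r]=[k]$ for some $k<r$, and $w_{k+1},\dots,w_r<q<w_{r+1}$.

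We claim that the columns $w_{k+1},\dots,w_r$ have only dominant squares. Otherwise, let $j$ be the latest of them with a nondominant square. Since $j<q$, it meets a later column $j'$, say in the root $(a,b)$. Then $k<a<b<r$, so $j'<w_b<q$. The dot of column $j'$ lies below row $b$. By the choice of $j$, it lies below row $r$, and hence below row $r+1$. Thus $r+1\in C_{j'}\setminus C_j$, contrary to (A1).

**Step 2: reduction to $w_{k+1}<\cdots<w_r$.** Let $\tilde w$ be obtained by sorting these entries. The columns $w_{k+1},\dots,w_r$ become $[k]$, and by Step 1 they lose only dominant squares.

Any other column $j$ can change only if its dot lies below row $r$ and $w_a>j>w_{a'}$ for some $k<a<a'\le r$. In that case $(a',r+1)$ is a common root of $j$ and $q$, so $j\prec q$. Then $a\in C_j\setminus C_q$ contradicts (A1). So no other column changes.

For a nondominant square $(i,j)$, the set $\{w_1,\dots,w_i\}$ is also unchanged. This is clear unless $k<i<r$. In that case, choose $a<i$ with $w_a<j$; necessarily $a>k$. By the previous paragraph, the entries among $w_{k+1},\dots,w_r$ that are less than $j$ precede those greater than $j$. The latter are increasing, because an inversion among them, together with $w_a$, would contradict Step 1. So sorting fixes $w_i,\dots,w_r$.

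It follows that $\prec$ and $\phi$ are admissible and coherent for $\tilde w$, and that $\Theta(\tilde w)=\Theta(w)$. By Lemma 2.5, both sides of (1.1) change by the same factor. We may therefore assume that $w=\tilde w$. In particular, $C_{w_r}=[k]$.

**Step 3: the $r$-chain of $B^*$.** Since $w_r<w_{r+1}$, each column that contains $r$ contains $r+1$. Let
$$S=\{j: r\notin C_j,\ r+1\in C_j\}.$$
We claim that the $r$-chain $B_1\to\cdots\to B_m$ containing $B^*$ consists of the squares $(r+1,j)$ with $j\in S$, and that $B_m=B^*$.

A column $j\in S$ other than $q$ meets $q$ in $(r,r+1)$, so $j\prec q$. By (A1), the depths of $(r+1,j)$ and $B^*$ differ by $d(j,q)$. These squares are therefore tied at $r$.

Conversely, let $B$, in column $j$, be tied at $r$ to $B^*$. By Lemma 2.3(a), we have $j\prec q$ and $\rho(B)=r+1$. The equality $k(B^*)-k(B)=d(j,q)$ forces $C_j\cap[r+1]\subseteq C_q$. Hence $j\in S$.

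**Step 4: an admissible order for $w'=ws_r$.** The columns of $w'$ are $C'_j=s_rC_j$ for $j\ne w_r$, together with
$$C'_{w_r}=[k]\cup\{r\}=C'_q\cap[r].$$
Identify squares of $D(w)$ with squares of $D(w')$ by column and depth. Then $B_1,\dots,B_m$ move up to row $r$, and there is one new square $N=(r,w_r)$. Each $z(B_i)$ drops by one, and $z(N)$ equals the new value of $z(B^*)$. Hence $\Theta(w')<\Theta(w)$.

Move column $w_r$ to the end of the order. We check admissibility.

First consider columns $j\prec j'$ other than $w_r$. The arrows between them are unchanged. A failure of (A1) for $w'$ consists of a common root $(a,b)$ and an offending row $e$. Applying $s_r$ gives a failure for $w$, unless both $r$ and $r+1$ occur among $a,b,e$. Since $(a,b)\ne(r,r+1)$, two cases remain.

- Suppose that $(e,a)=(r,r+1)$. Then $j\in S$, $j<w_{r+1}<j'$, and $(r,b)$ is a common root for $w$. So $C_{j'}\cap[b]\subseteq C_j$. By (A1), $C_{j'}\subseteq C_j$ and the columns agree on $[r]$. Thus $(r+1,j)$ is tied at $r$ to the first square of column $j'$ below row $r$.
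- Suppose that $(b,e)=(r,r+1)$. Then $j\in S$, $j'<w_r<j$, and $(a,r+1)$ is a common root for $w$. By Lemma 2.3(b), $(r+1,j)$ is tied at $r$ to $(r+1,j')$.

In both cases $j'\notin S$, which contradicts Step 3.

Next suppose that a column $j\ne q$ meets $w_r$ in $D(w')$. A common root has the form $(a,r)$, and it is also a root of $q$. So $j$ meets $q$, also in $D(w)$, and $j\prec q$. Condition (A1) for $j,q$ gives (A1) for $j,w_r$. It also gives $C'_q\setminus C'_j\subseteq[r]$, so $d(j,w_r)=d(j,q)$. For the pair $q,w_r$, condition (A1) is clear and $d(q,w_r)=0$. Consequently, every square tied at $t$ to $N$ either equals $B^*$ or is tied at $t$ to $B^*$.

Conversely, let $(i,j)$ be tied at $t$ to $B^*$ in $D(w')$. Then $j\prec q$ and $k+1\le t<i\le r$. Lemma 2.3(a) gives a common root $(a,b)$ with $a<i\le b$, and necessarily $b\ge r$. If $i<r$, then $j<w'_i<q<w'_r$. So $r\in C'_j$ in every case. Hence $j$ meets $w_r$, and $(i,j)$ is tied at $t$ to $N$.

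The chains of $w'$ are therefore obtained from those of $w$ by deleting the $r$-chain of $B^*$, and by appending $N$ to the $t$-chain of $B^*$ for $k<t<r$. This proves (A2).

**Step 5: a coherent labeling for $w'$.** Keep the old sequences, except that $\phi_{w_r}(h)=\phi_q(h+1)$. Thus an entry $t$ of $N$ inherits the label $\phi(B^*,t+1)$. Conditions (L1) and (L2) follow from Step 4.

Condition (L3) needs checking only in row $r$. For a nondominant square that was already in row $r$, the value of $\mu$ is unchanged and $\nu$ does not decrease. For each $B_i$, the value of $\nu$ is unchanged, and $\nu(N)=\nu(B^*)$. If $k<r-1$, then $\min(w'_1,\dots,w'_r)$ equals the old value of $\mu(B_i)$, and no new dominant square appears. So (L3) holds in this case.

Suppose that $k=r-1$. Then $w_r$ is the smallest of $w_1,\dots,w_{r+1}$. Let $\nu$ be the second smallest. The newly dominant squares are $N$ and those $B_i$ of depth $r$, say $B_p,\dots,B_m$. They occupy the columns $w_r,\dots,\nu-1$ of row $r$. Their inherited labels are
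$$\phi(B_p,r),\ \dots,\ \phi(B_m,r),\ \phi(B_m,r+1).$$
By (L2) and (L3) for $w$, these are distinct elements of $\{w_r,\dots,\nu-1\}$, so they exhaust that set. The inherited labels therefore give these squares the same total weight as their column indices do. By (L2), the remaining labels of $B_1,\dots,B_{p-1}$ avoid that set. They are thus at least $\nu$, which is the new value of $\mu$. So (L3) holds here too.

By induction, the tableau sum for $w'$, computed with the inherited labels, equals $\mathfrak G_{w'}$.

**Step 6: applying $\pi_r$.** Let $\mathrm{wt}(T)$ be the summand in (1.1). Let $U'$ be the set of $T\in\mathrm{SVRT}(w,\prec)$ in which no $B_i$ contains $r+1$. By Step 4 and Lemma 2.3(a), a tableau for $w'$ consists of some $T\in U'$ and a nonempty subset of $\{e,\dots,r\}$ placed in $N$, where $e=\max T(B^*)$. Summing over these subsets gives
$$\mathfrak G_{w'}=\sum_{T\in U'}\mathrm{wt}(T)F(T),\qquad F(T)=1-\prod_{t=e}^{r}(1-x_t)\bigl(1-y_{\phi(B^*,t+1)}\bigr).\tag{2.1}$$

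Call a square *marked* if it contains $r$ or $r+1$. As in [5], two tableaux of $\mathrm{SVRT}(w,\prec)$ are *equivalent* if they have the same marked squares and agree in all entries other than $r,r+1$. Fix an equivalence class $\mathcal C$.

If a column has two marked squares, they are consecutive in that column; the upper contains $r$ and the lower contains $r+1$. These two entries have the same label. This is immediate if both squares are nondominant. If the upper one is dominant, it lies in row $r$, and then the lower one is dominant as well. So each such pair contributes a factor symmetric in $x_r,x_{r+1}$.

Call a marked square *free* if it is the only marked square in its column. A free square $B$ satisfies $k(B)\le r<\rho(B)$. Indeed, if $k(B)>r$, the square above it contains $r$. If $\rho(B)\le r$, the column also has a square in row $r+1$, which contains $r+1$.

Let $B\to B'$ both be marked. We make two observations.

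- If $B'$ is free, then $B$ is not the lower square of a pair. Otherwise, the arrow between the squares above them would force $r$ into the square above $B'$.
- If $B$ is free, then $B'$ is not the upper square of a pair. Otherwise, the arrow between the squares below them would force $r+1$ into the square below $B$.

Two consequences follow. The free squares of each $r$-chain form a consecutive run. Also, the only conditions that restrict the placement of $r,r+1$ in the free squares are the inequalities within each run.

By (L1) and Lemma 2.4, each nonempty run contributes a factor $\pi_r(u_0\cdots u_s)$ to $\sum_{T\in\mathcal C}\mathrm{wt}(T)$. Let $P$ be the product of all contributions except that of the run in $B_1,\dots,B_m$. Then $P$ is symmetric in $x_r,x_{r+1}$.

Suppose that this last run has $s\ge1$ squares. Then $B^*$ is marked. It is not the upper square of a pair, by the second observation. It is not the lower square of a pair, since $r\notin C_q$. So the run ends at $B^*$. On $\mathcal C\cap U'$, all squares of the run contain $r$, and $F(T)=u_s$. The contribution of $\mathcal C$ to (2.1) is thus $Pu_0\cdots u_s$.

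If the run is empty, the contribution is $P\bigl(1-(1-x_r)Z\bigr)$, where $Z$ does not involve $x_r$ or $x_{r+1}$. Its image under $\pi_r$ is $P$.

In both cases, $\pi_r$ sends the contribution of $\mathcal C$ to $\sum_{T\in\mathcal C}\mathrm{wt}(T)$. Summing over the classes and using $\mathfrak G_w=\pi_r\mathfrak G_{w'}$ proves (1.1). ∎

### 2.3. Proof of Theorem 2.2

Let $M$ be a generic upper triangular matrix, and let $\Delta_{R,C}$ be its minor with rows $R$ and columns $C$. Put $f_R(t)=|R\cap[t]|$.

In this subsection, a *filling* of some columns of $D(w)$ is a choice of sets $R_j$ with $|R_j|=|C_j|$, written in increasing order down the columns. The flag condition says that $f_{R_j}\ge f_{C_j}$, and $\Delta_{R_j,C_j}=0$ when it fails. The inequalities between columns $j\prec j'$ say that
$$f_{R_{j'}}(t)\le f_{R_j}(t)+d(j,j')\quad\text{for all }t.\tag{2.2}$$
Call a flagged filling *standard* if it satisfies (2.2), and put $\Delta_T=\prod_j\Delta_{R_j,C_j}$.

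We use the theorem of Kraśkiewicz and Pragacz [14] in the form given in [6]. It says that the coefficient of $\mathbf x^\alpha$ in $\mathfrak S_w(\mathbf x)$ is the dimension of the span of the $\Delta_T$, over the flagged fillings $T$ of $D(w)$ with $\mathbf x^T=\mathbf x^\alpha$. For standard monomial bases of these spaces in general, see [15].

We also use the classical straightening relation. Suppose that $B\to B'$ lie in columns $j,j'$ and that $T(B)>T(B')$. Let $A$ be the set of entries weakly below $B$, and $A'$ the set of entries weakly above $B'$. Then $|A|+|A'|=|C_j\cup C_{j'}|+1$. The two minors involve only the columns $C_j\cup C_{j'}$ of $M$, so alternating their product over the rows $A\cup A'$ gives zero. Hence
$$\Delta_T=\sum_{\tilde T}\pm\Delta_{\tilde T},\tag{2.3}$$
where $\tilde T$ runs over the exchanges of a nonempty subset of $A$ with a subset of $A'$ of the same size. Terms with a repeated entry in a column vanish.

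Let $p_j$ be the position of $j$ in $\prec$, and put
$$\Phi(T)=\sum_jp_j\sum_{t\in R_j}t.$$
Every element of $A$ exceeds every element of $A'$. So each exchange raises $\Phi$ by at least $p_{j'}-p_j$. By iteration, $\Delta_T$ for a nonstandard $T$ is a combination of standard terms with larger $\Phi$. This proves the first assertion of Theorem 2.2.

Assume now that the difference in Theorem 2.2 is zero. The products indexed by $\mathrm{SRT}(w,\prec)$ are then linearly independent.

**Claim.** *In a nontrivial linear relation among the $\Delta_T$ for flagged fillings of any set of columns, no term with minimal $\Phi$ is standard.*

A standard filling extends to a further column $j$ by
$$f_{R_j}=\max\Bigl(f_{C_j},\ \max_{j'\succ j}\bigl(f_{R_{j'}}-d(j,j')\bigr)\Bigr),$$
where $j'$ runs over the columns already filled. This function rises from $0$ to $|C_j|$ in steps of $0$ or $1$. It satisfies (2.2) against later columns by construction, and against earlier columns by the flag condition and the triangle inequality for $d$.

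If a minimal term is standard, extend it to all of $D(w)$ and multiply the relation by the added minors. Then straighten the nonstandard terms. The chosen term cannot cancel, which contradicts independence. This proves the Claim.

*Suppose that (A1) fails* for $C=C_j$ and $C'=C_{j'}$ at the root $(a,b)$. Then
$$f_{C'}(t)-f_C(t)\le d(j,j')-1\quad\text{for } a\le t<b.$$
Consider the flagged pairs $(R,R')$ whose entries are those of $(C,C')$ with one $b$ replaced by $a$. The nonnegative functions $f_R-f_C$ and $f_{R'}-f_{C'}$ sum to $1$ for $a\le t<b$, and to $0$ elsewhere. So all these pairs are standard.

Let $\bar C$ and $\bar C'$ be the intersections of $C$ and $C'$ with $\{a,\dots,b\}$. One contains the other, because both dots lie below row $b$. Consider the flagged filling $(\bar C,\ (\bar C'\setminus\{b\})\cup\{a\})$ of these shortened columns. It violates their version of (2.2), at $t=a$ if $\bar C'\subseteq\bar C$, and at $t=b-1$ otherwise. So (2.3) gives a nontrivial relation.

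Now restore the elements of $C$ and $C'$ outside $\{a,\dots,b\}$. Since $M$ is triangular, this multiplies every term by the same product of diagonal entries. We obtain a relation among standard pairs, contrary to the Claim.

*Suppose that (A2) fails* at $t$. The three squares lie in distinct columns. Name them $B_1,B_2,B_3$ in the order $\prec$, with depths $k_i$, column positions $p_i$ and offsets $d_{ij}$. Exactly one pair is not joined by an arrow, and $d_{13}\le d_{12}+d_{23}$.

If that pair is $B_1,B_3$, then $k_1+d_{13}<k_3$. Replace $B_3$ by the square of depth $k_1+d_{13}$ in its column. The new square is tied at $t$ to $B_1$ and is not joined to $B_2$. So we may assume that the exceptional pair is $B_2,B_3$ or $B_1,B_2$. In either case $k_j\le k_i+d_{ij}$ for $i<j$, and the inequality is strict exactly for the exceptional pair.

For $\epsilon\in\{0,1\}^3$, let $T_\epsilon$ fill the column of $B_i$ with
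$$1,\dots,k_i-1,\quad t+\epsilon_i,\quad t+2,\ t+3,\dots$$
This filling is flagged. It violates (2.2) exactly when $B_i\to B_j$ and $(\epsilon_i,\epsilon_j)=(1,0)$. In the corresponding relation (2.3), exchanging $t+1$ with $t$ raises $\Phi$ by $p_j-p_i$. Every other exchange raises it by more.

If the exceptional pair is $B_2,B_3$, expand $\Delta_{T_{100}}$ along $B_1\to B_2$ and along $B_1\to B_3$, and subtract. Since $p_2-p_1<p_3-p_1$, the unique minimal term is the standard filling $T_{010}$.

If the exceptional pair is $B_1,B_2$, expand $\Delta_{T_{110}}$ along $B_2\to B_3$ and along $B_1\to B_3$, and subtract. The unique minimal term is the standard filling $T_{101}$.

Both conclusions contradict the Claim. This proves Theorem 2.2, and with it Theorem 1.1. ∎

## 3. Tame orders

*Proof of Theorem 1.2.* We first check (L3). Let $B=(i,j)$ be nondominant. The $z(B)$ dots northwest of $B$ lie in distinct columns between $\mu(B)$ and $j-1$. So $j-z(B)\ge\mu(B)$, which gives (L3) when $j$ is not reflected.

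Suppose that $j$ is reflected. Its labels are $\sigma(c+h)$, where $\sigma(0),\sigma(1),\dots$ is the sequence
$$j_0,\ j_0-1,\ \dots,\ v,\ j_0+1,\ j_0+2,\ \dots$$
By (T1) and Lemma 2.3(c), column $j$ and the $c$ earlier columns meeting it lie strictly between $v$ and $\nu(B)$. Their dots lie below row $i$. Counting also the dots northwest of $B$ gives $\nu(B)-v\ge c+1+z(B)$. So both $j_0$ and $v+c+z(B)$ are less than $\nu(B)$, and (L3) holds. In both cases, the labels of $B$ are distinct.

Now let $B\to B'$ be tied squares in columns $j\prec j'$.

*Case 1: $j'$ is not reflected.* Then $j$ is not reflected and $j>j'$. By Lemma 2.3(b), both squares lie in one row $i$. By (A1), $d=d(j,j')$ counts the columns strictly between $j'$ and $j$ whose dots lie above row $i$. Hence $j-j'\ge d+1$. Moreover,
$$\phi(B,t)-\phi(B',t')=(j-j'-d)+(t'-t),$$
which gives (L2).

For (L1), suppose that the squares are consecutive in a chain but $j-j'>d+1$. Then there is a nondominant square $(i,u)$ with $j'<u<j$, and column $u$ meets both columns. We cannot have $u\prec j$, since $j$ is not reflected. We cannot have $j\prec u\prec j'$, since Lemma 2.3(b) would put $(i,u)$ between $B$ and $B'$ in the chain. So $j'\prec u$, and $u$ is reflected.

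By (T1), $C_u\subseteq C_j$ and $C_u\subsetneq C_{j'}$. Lemma 2.3(c) and (A2) then give $d=0$, that is, $C_{j'}\subseteq C_j$. If the dot of $u$ lay above some element of $C_{j'}$, its row would belong to $C_{j'}\setminus C_j$. So that dot lies below $C_{j'}$, and $C_{j'}\subseteq C_u$. This is a contradiction.

*Case 2: $j'$ is reflected.* Let $j_0\prec\cdots\prec j_{c-1}$ be the earlier columns that meet $j_c=j'$, and let $k=k(B')$. By (T1), Lemma 2.3(c) and (A2), the squares of depth $k$ in these columns form an initial segment
$$B_0\to\cdots\to B_c=B'$$
of a $k$-chain. In particular, $C_{j_0}\supseteq\cdots\supseteq C_{j_c}$. Let $v$ and $\sigma$ be those of column $j'$. We claim that
$$\phi(B_e,t)=\sigma(e+t-k)\qquad(0\le e\le c).\tag{3.1}$$

If $j_e$ is not reflected, then neither are $j_0,\dots,j_{e-1}$, and Case 1 gives $j_e=j_0-e$. The labels of $B_e$ are at least $\mu(B_e)\ge v$, so (3.1) holds.

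If $j_e$ is reflected, each earlier column meeting it also meets $j'$, by (T1) and Lemma 2.3(c). These columns are therefore $j_0,\dots,j_{e-1}$. Column $j_e$ has a nondominant square in the row of $B'$, so it has the same value of $v$. Again (3.1) holds.

Since $\sigma$ is injective, (3.1) gives (L2). Rows weakly increase along the segment, so the predecessor of $B'$ in any chain is $B_{c-1}$. Hence (3.1) also gives (L1). Thus (1.2) is coherent.

The 1432-avoiding permutations were treated in Section 2. Suppose that $w$ avoids 2143. Its columns are then totally ordered by inclusion [17]. List them by decreasing size, and list equal columns by decreasing index. All offsets $d$ vanish, so (A2), (T1) and the second clause of (A1) hold. A row $e$ violating the first clause of (A1) gives the 2143 pattern $w_e,w_a,w_b,j'$. A failure of (T2) gives two decreasing dots northwest of a square, and so again a 2143 pattern. The order is therefore tame. ∎

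For this last order, the tableaux are flagged set-valued Young tableaux. One may also label the $c$-th column by $h\mapsto c+h$, which gives the weights used in [13]. This labeling is coherent too. Conditions (L1) and (L2) are immediate. For (L3), the columns $1,\dots,\mu(B)-1$ precede the column of $B$, and the count used above gives $c+z(B)<\nu(B)$.

*Proof of Corollary 1.3.* Let $u\in S_n$ avoid 1432, and choose $m$ of its left-to-right minima. Replace each chosen entry by a block of six consecutive values in the pattern 143625. Call the result $w\in S_{n+5m}$. Let $w^\circ$ be obtained in the same way with the pattern 123456.

Every occurrence of 1432 in $w$ or $w^\circ$ lies in a single block. Indeed, some block contains at least two of its entries, since $u$ avoids 1432. If that block does not contain all four, the first entry precedes the block and is smaller than it, which is impossible. Hence $w^\circ$ avoids 1432, and $w$ determines both $u$ and the chosen entries.

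The nondominant squares of $D(w)$ are those of $D(w^\circ)$, together with a copy of $D(143625)$ in each block. A column outside a block contains all or none of the rows of that block, so it meets no column of the block. Take the decreasing order, and change it to $5\prec2\prec3$ within each block. This order is tame.

It remains to count. Babson and West [2] showed that every Ferrers board has equally many 123-avoiding and 321-avoiding full rook placements. Apply this to the board southeast of a fixed set of left-to-right minima. It follows that the permutations avoiding 1432 and those avoiding 1234 have the same distribution of left-to-right minima. In a 1234-avoiding permutation, the remaining entries avoid 123. So at most $\binom nk^24^n$ permutations in either class have $k$ left-to-right minima.

The sum of these bounds over $k\le n/10$ is $O(8^n)$. Thus $9^{n+o(n)}$ choices of $u$ have more than $n/10$ left-to-right minima. Given a large $N$, take $m=\lfloor10^{-7}N\rfloor$ and $n=N-5m$. Each such $u$ allows at least $(n/10m)^m\ge10^{5m}$ choices of entries. We obtain at least $9^{N+o(N)}(10/9)^{5m}$ permutations in $S_N$. ∎

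## 4. Proof of Theorem 1.4

**Part (1).** We have $\mathfrak S_w(\mathbf x,\mathbf y)=\sum_P\prod_{(i,j)\in P}(x_i-y_j)$, summed over the RC-graphs $P$ of $w$ [8]. Every RC-graph is obtained from the bottom one $P_0$ by ladder moves [3]. Such a move replaces a cross $(i,j)$ by $(i-s,j+1)$ with $s\ge1$, and it is *simple* if $s=1$. Gao [10] showed that if $w$ contains 1432, then some RC-graph cannot be reached from $P_0$ by simple moves.

Let $a(P)$ and $b(P)$ be the sums of the row and column indices of $P$, and let $c=\sum_pc_p$. Substitute $x_t=q^t$ and $y_s=-\zeta q^{-s}$. By hypothesis, the result has the form $A(q)\prod_p(1+\zeta q^{-c_p})$. The coefficients of $\zeta^0$ and $\zeta^\ell$ give
$$\sum_Pq^{-b(P)}=q^{-c}\sum_Pq^{a(P)}.$$
Since $P_0$ maximizes $a$ and minimizes $b$, the highest exponents give $c=a(P_0)+b(P_0)$. Differentiating at $q=1$ shows that $c$ is also the average of $a(P)+b(P)$.

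Simple moves preserve $a+b$, and all other ladder moves decrease it. So every RC-graph is reached from $P_0$ by simple moves, and $w$ avoids 1432.

**Part (2).** We have
$$\mathfrak S_{31542}=x_1^2\bigl(x_1x_2x_3+x_2^2x_3+x_1x_2x_4+x_2^2x_4+x_2x_3^2+x_1x_3x_4+x_2x_3x_4+x_3^2x_4\bigr).$$
Suppose that $U$ exists. For $T\in U$, record the numbers of entries exceeding $1$, $2$ and $3$, and subtract $(2,1,0)$. This gives a vector $g(T)$. Each of
$$000,\quad100,\quad001,\quad101,\quad110,\quad011,\quad111,\quad121$$
occurs exactly once. Write $T_{abc}$ for the corresponding elements. The map $g$ is order preserving, and
$$g(T\vee T')+g(T\wedge T')=g(T)+g(T').$$
It follows that $T_{110}\vee T_{001}=T_{111}=T_{011}\vee T_{100}$. Hence $T_{110}\vee T_{011}\le T_{111}$. But $010$ does not occur, so $T_{110}\wedge T_{011}=T_{000}$. The join of these two elements is therefore $T_{121}$, a contradiction.

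**Part (3).** Let $w=1247365$. Its squares are
$$P=(3,3),\quad Q=(4,3),\quad A=(4,5),\quad E=(6,5),\quad B=(4,6).$$
Condition (A1) forces $5\prec6$ and $5\prec3$. If $3\prec6$, then $A$ and $P$ are both tied at $1$ to $B$, but not to each other. So $5\prec6\prec3$ is the only possible order on the nonempty columns. It is admissible, with arrows $A\to B\to Q$ and $A\to Q$. By Theorem 1.1, we need consider only this order.

Suppose that (1.1) holds for some indices $\phi$. Introduce a variable $Z_t$ of degree $X_tY_{\phi(Z,t)}$ for each square $Z$ and each possible entry $t$. By [12], the right side of (1.1) is the $K$-polynomial of the quotient by a monomial ideal $J$. Its generators are the products over the minimal sets of pairs $(Z,t)$ that meet every single-valued tableau. We compare $J$ with $I_w$. Setting $X_t=0$ discards, in each ideal, the generators whose degree involves $X_t$.

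Set $X_4=0$. The remaining generators of $J$ are $P_1P_2P_3$ and $A_1A_2A_3E_5E_6$. Those of $I_w$ are a $3\times3$ minor in the columns $[3]$ and a $5\times5$ minor in the columns $[5]$. Both pairs are regular sequences. Comparing $K$-polynomials shows that none of $A_1,A_2,A_3$ has label $6$.

Now set $X_5=X_6=0$ instead. Sixteen generators of $J$ remain. Four are
$$P_1P_2P_3,\quad P_1P_2Q_4,\quad P_1Q_3Q_4,\quad Q_2Q_3Q_4.$$
The other twelve have subscripts $1,2,3,4$, letters weakly increasing in the order $A,B,Q$, and at most two letters $Q$.

The generators of $I_w$ have sixteen degrees that are minimal under divisibility. Four come from $3\times3$ minors in the columns $[3]$. Twelve come from $4\times4$ minors whose column sets lie in $[6]$ and do not contain $[3]$. These degrees are the minimal nonconstant monomials of the $K$-polynomial. Each is therefore the degree of exactly one of the sixteen generators of $J$.

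In particular, $Q_2,Q_3,Q_4$ carry the labels $1,2,3$ in some order. The three generators divisible by $Q_3Q_4$ and of length four show that $A_1A_2$, $A_1B_2$ and $B_1B_2$ carry the three pairs from $\{4,5,6\}$. Multiplying these by $B_3Q_4$ gives three more generators, so the label of $B_3$ lies in $[3]$.

These six generators use every column set that consists of the label of $Q_4$, one other element of $[3]$, and two elements of $\{4,5,6\}$. The generator $A_1A_2A_3Q_4$ must then use the only remaining set containing the label of $Q_4$. So $A_1,A_2,A_3$ carry the labels $4,5,6$, a contradiction. ∎
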